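# Nodal Surfaces of Random Waves and the Casimir Energy beyond the Mean-Field Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, with rigorous error bounds and in every dimension, the correlation between nodal surfaces of a smooth random wave confined to parallel sharp tubes. For the scalar field spectrum its logarithm is the sum of a Casimir term and a term that depends on the orientation of the surfaces. It follows that the proposed duality between nodal lines and Casimir energy holds for massless waves, with the exact coefficient, and fails for massive ones. With a lattice cutoff we also obtain two-sided Casimir bounds for surfaces of arbitrary shape.

## I. Introduction

Gaussian random waves are a standard model for wave functions in chaotic billiards [1]. Foltin, Gnutzmann and Smilansky [2] asked how likely a nodal line is to stay inside a tube around a prescribed curve. They regarded the sharp tube as analytically inaccessible, so they softened its walls and replaced the squared gradient of the wave by its average. Scardicchio [3] observed that, for the spectrum of a free scalar field, the resulting quantity is a partition function in the presence of semitransparent plates. Taking the approximation as a working hypothesis, he concluded that parallel nodal lines are correlated through the Casimir energy.

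The closest rigorous work concerns fields that are not smooth. In the plane, level lines of the free field carry a height gap [4], and tube probabilities of SLE loops are governed by Laplacian determinants [5, 6]. On graphs, the free field and its nodal set are described by a gas of loops [7, 8]. We know of no computation of sharp-tube correlations for smooth waves.

Here we carry out that computation. Let $\mathcal P$ be the probability of two nodal surfaces of area $A$, separated by a gap $\ell$, divided by the product of their separate probabilities. We prove, with an explicit error bound, that

$$
\frac1A\log\mathcal P\simeq-\mathcal E(\ell)+\frac{2\varepsilon h^2m}{e^{m\ell}+\varepsilon}.
$$

Here $\mathcal E$ is the Dirichlet Casimir energy per unit area, $m$ is the mass, $h$ is a strictly positive height, and $\varepsilon=\pm1$ records the relative orientation. The first term is the prediction of [3]. The second is absent from the mean-field approximation.

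We first define the waves and the tubes. We then show that a nodal surface pins the long wavelengths of the field, which is the main step, and deduce the formula above. After drawing its consequences we treat arbitrary shapes, with a different cutoff.

## II. Random Waves and Sharp Tubes

Let $d\ge2$. Points are written $(x,y)$, with $x$ on the torus $\mathbb T=(\mathbb R/L\mathbb Z)^{d-1}$ and $y\in\mathbb R$. Put $A=L^{d-1}$. For $d=2$, $L$ is the Euclidean time $T$ of [3].

Let $\Phi$ be the centered Gaussian field with covariance $(-\Delta+m^2)^{-1}$. Let $\rho\ge0$ be smooth, radial, supported in the unit ball and of integral one. The random wave is

$$
\phi=\rho*\Phi .
$$

It is smooth and has spectrum $\hat\rho(k)^2/(k^2+m^2)$. This is the scalar field spectrum of [3] with a smooth cutoff, in units where the cutoff scale $\Lambda$ is $1$. We assume throughout

$$
0<m\le1,\qquad L\ge\max(36,1/m). \tag{1}
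$$

Fix $r>0$ and consider the tube $|y-a|\le r$. Our results hold for each of the following definitions of the event $\mathcal N(a)$ that the tube carries a nodal surface.

* **(a) Opposite walls.** With $\Phi_\pm(x)=\phi(x,a\pm r)$, require $\Phi_+\Phi_-<0$ for all $x$. The nodal set then separates the two walls without touching them.
* **(b) A single sheet.** Require in addition that $\partial_y\phi$ has no zero in the tube. The nodal set in the tube is then one smooth graph over $\mathbb T$.
* **(c) The sharp tube of [2].** Require that the linearized displacement $-\phi/\partial_y\phi$ has modulus less than $r$ on all of $y=a$. Equivalently $\Phi_+\Phi_-<0$, where now $\Phi_\pm=(\phi\pm r\partial_y\phi)(\cdot,a)$.

Since $\mathbb T$ is connected, $\mathcal N(a)$ splits into two equally likely events $\mathcal N^\sigma(a)$, where the orientation $\sigma=\pm$ is the sign of $\Phi_+$. Each of them is a convex cone. For tubes at $a_1<\dots<a_N$ define

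$$
\mathcal P=\frac{\mathsf P\big(\bigcap_i\mathcal N(a_i)\big)}{\prod_i\mathsf P(\mathcal N(a_i))},\qquad
\mathcal P_\sigma=\frac{\mathsf P\big(\bigcap_i\mathcal N^{\sigma_i}(a_i)\big)}{\prod_i\mathsf P(\mathcal N^{\sigma_i}(a_i))}.
$$

Then $\mathcal P=2^{-N}\sum_\sigma\mathcal P_\sigma$.

Below, $c$ and $C$ are positive constants that depend only on $d,\rho,r$. Fourier coefficients in $x$ refer to a real orthonormal basis labeled by $k\in(2\pi/L)\mathbb Z^{d-1}$, and $\omega_k=\sqrt{k^2+m^2}$. Unmarked integrals are over $\mathbb T$.

## III. Pinning by a Nodal Surface

Put $K=\mathcal N^+(0)$ and $R=r+2$. The event $K$ depends only on $\Phi$ in the slab $S=\mathbb T\times[-R,R]$. Let $u^s=\Phi(\cdot,sR)$, $s=\pm$, be the field on the faces of the slab, and let $g=\Phi_+-\Phi_-$. For a function $w$ on $S$ we define $w_\pm$ and $u^s(w)$ in the same way, with $w$ in place of $\Phi$.

Let $\gamma_0$ be the law of $\Phi$ in $S$. Let $B^s(k)$ be even, summable Fourier multipliers with $0\le B^s\le\omega$. The measure $\gamma_B\propto\exp(\frac12\sum_s\langle u^s,B^su^s\rangle)\gamma_0$ is Gaussian, with Cameron–Martin norm

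$$
\|w\|_B^2=\int_S(|\nabla w|^2+m^2w^2)+\sum_s\langle u^s(w),(\omega-B^s)u^s(w)\rangle . \tag{2}
$$

For $|\tau^s|\le1$ define the translation invariant probability measure

$$
\nu=\nu_{B,\tau}\propto 1_K\exp\Big(\sum_s\tau^s\!\int u^s\Big)\gamma_B .
$$

Thus $\mu=\nu_{0,0}$ is the field conditioned on the nodal surface.

**Proposition.** *For all such $B$ and $\tau$:*

1. $|\mathsf E_\nu\int u^s|\le CA$.
2. $\operatorname{Var}_\nu\langle f,u^s\rangle\le C\|f\|_2^2$ *for every smooth $f$.*
3. $\mathsf E_\mu u^\pm=\pm h$, *where* $c\le h\le C$.

Without conditioning, the variance of the mode $u^s_k$ is $1/(2\omega_k)$, which diverges at long wavelengths as $m\to0$. Part 2 says that the nodal surface removes this divergence, as a Dirichlet wall would. A related effect is known for a lattice field between two fixed walls [9]. Here the room left to the field is itself random.

We derive the variance bound from the Prékopa–Leindler inequality, as Bobkov and Ledoux [10] did for the Brascamp–Lieb inequality [11]. For variance bounds with random convexity see also [12].

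### Tools

Let $\gamma$ be a centered Gaussian measure with Cameron–Martin norm $\|\cdot\|$.

* A linear functional $Y$ has variance $\sup_wY(w)^2/\|w\|^2$.
* For a symmetric set $E$, the Cameron–Martin formula and Jensen's inequality give $\gamma(E+w)\ge e^{-\|w\|^2/2}\gamma(E)$.
* For symmetric convex sets, $\gamma(E\cap E')\ge\gamma(E)\gamma(E')$ [13].
* For nonnegative integrable functions,

$$
F_+(z+w)F_-(z-w)\le F_0(z)^2e^{\|w\|^2}\ \ \forall z,w
\quad\Longrightarrow\quad \mathsf E_\gamma F_+\,\mathsf E_\gamma F_-\le(\mathsf E_\gamma F_0)^2. \tag{3}
$$

In finite dimensions (3) is the Prékopa–Leindler inequality. In general, apply it to the first $n$ Gaussian coordinates with the others fixed, and let $n\to\infty$ by reverse martingale convergence.

The Brascamp–Lieb inequality says that restriction to a convex set does not increase the variance of a linear functional. Applied to all linear tilts of $\nu$, it gives

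$$
\nu(Y-\mathsf E_\nu Y>z)\le\exp\big(-z^2/2\operatorname{Var}_{\gamma_B}Y\big),\qquad z>0. \tag{4}
$$

### Cells

Divide $\mathbb T$ into $M^{d-1}$ cubes $\square_j$ with centers $x_j$, where $M=\lfloor L/6\rfloor$. Their side lies between 6 and 7. Let $\bar w_j$ be the average of $w$ over $S_j=\square_j\times[-R,R]$. For $|x-x_j|\le2$, and for a neighboring cell $j'$, the Poincaré and trace inequalities give

$$
|w_\pm(x)-\bar w_j|+\|u^s(w)-\bar w_j\|_{L^2(\square_j)}\le C\|\nabla w\|_{L^2(S_j)},\qquad
|\bar w_j-\bar w_{j'}|\le C\|\nabla w\|_{L^2(S_j\cup S_{j'})}. \tag{5}
$$

Let $\bar\rho(x)=\int\rho(x,y)\,dy$. Let $\psi(y)$ be smooth, equal to 1 for $|y|\le r+1$ and zero near $\pm R$. Take $b_j$ proportional to $\bar\rho(x-x_j)\psi(y)$ with $\|b_j\|_B=1$. The normalizing factor lies between $c$ and $C$.

In the tube, $\rho*b_j$ is a function $e_j(x)\ge0$ independent of $y$. It is supported within distance 2 of $x_j$, and $c\le e_j(x_j)\le\|e_j\|_\infty\le C$. Write

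$$
\Phi=\Psi+\sum_j\eta_jb_j,\qquad \eta_j=(\Phi,b_j)_B .
$$

Under $\gamma_B$ the $\eta_j$ are standard normal, independent of each other and of $\Psi$. The Cameron–Martin space of $\Psi$ is the orthogonal complement of the $b_j$. The quantities $u^s$ and $g$, and $\partial_y\phi$ in the tube, depend only on $\Psi$.

Let $D_j=\{e_j>0\}$. Let $K_0$ be the convex set of $\Psi$ with $\Psi_+>0>\Psi_-$ outside $\bigcup_jD_j$ which also satisfy, in case (b), $\partial_y\phi>0$ in the tube. Then $\Phi\in K$ if and only if $\Psi\in K_0$ and $\alpha_j<\eta_j<\beta_j$ for all $j$, where

$$
\alpha_j=\sup_{D_j}(-\Psi_+/e_j),\qquad \beta_j=\inf_{D_j}(-\Psi_-/e_j).
$$

On $K_0$ both extrema are attained, since the ratios tend to $\mp\infty$ at $\partial D_j$. Evaluating at $x_j$ gives

$$
\beta_j-\alpha_j\le g(x_j)/e_j(x_j). \tag{6}
$$

### Proof of the Proposition

*Step 1: the surface costs at most an area term.* We claim that

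$$
\gamma_B(K)\ge e^{-CA}. \tag{7}
$$

Let $\tilde\gamma\propto e^{-\frac12\int\Phi_+^2}\gamma_B$. By (2) and the smoothness of $\rho$, the $k$th coefficient of $\Phi_+$ has $\gamma_B$-variance $V_k\le C(1+|k|)^{-d}\omega_k^{-2}$. Hence, using $mL\ge1$,

$$
-\log\mathsf E_{\gamma_B}e^{-\frac12\int\Phi_+^2}=\tfrac12\sum_k\log(1+V_k)\le C\log(2/m)+CA\le CA .
$$

So $\gamma_B\ge e^{-CA}\tilde\gamma$.

By (5), the Cameron–Martin norm of $\tilde\gamma$ dominates $c\|w\|_{L^2(S)}$. Each derivative of $\phi$ in the tube therefore has bounded $\tilde\gamma$-variance. By Sobolev embedding there is a constant $C_0$ such that

$$
E_j=\{|\phi|<C_0,\ |\partial_y\phi|<C_0\ \text{ on }\square_j\times[-r,r]\}
$$

has $\tilde\gamma(E_j)\ge1/2$. The correlation inequality gives $\gamma_B(\bigcap E_j)\ge e^{-CA}$. Translation by $w=C_0(1+r)y/r$ maps $\bigcap E_j$ into $K$, and $\|w\|_B^2\le CA$. This proves (7).

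*Step 2: the means are bounded.* Put $Y^s=\int(u^s-\Phi_+)$ and $G=\int g$. These functionals vanish on constants and depend only on the $x$-average of the field, so they are bounded by $C\sqrt A\,\|\nabla w\|_{L^2(S)}$. Thus $Y^\pm$, $G$ and $\sum_j\eta_j$ have $\gamma_B$-variance at most $CA$. If $\Theta$ is the sum of their absolute values, then $\mathsf E_{\gamma_B}e^{3\Theta}\le e^{CA}$.

On $K$ we have $0<\int\Phi_+<G$, so $|\int u^s|\le\Theta$. By the Cauchy–Schwarz inequality and (7),

$$
\mathsf E_\nu e^{\Theta}\le\frac{\mathsf E_{\gamma_B}e^{3\Theta}}{\mathsf E_{\gamma_B}[1_Ke^{-2\Theta}]}
\le\frac{\mathsf E_{\gamma_B}e^{3\Theta}\;\mathsf E_{\gamma_B}e^{2\Theta}}{\gamma_B(K)^2}\le e^{CA}.
$$

Jensen's inequality gives $\mathsf E_\nu\Theta\le CA$. This proves part 1. By translation invariance it also gives $\mathsf E_\nu g(x_j)+|\mathsf E_\nu\eta_j|\le C$.

*Step 3: long runs of loose cells are rare.* Call cell $j$ *tight* if $-\kappa\le\alpha_j<\beta_j\le\kappa$, and *loose* otherwise. This is a property of $\Psi$, and we denote the indicator of tightness by $\chi_j$. By (6), a loose cell satisfies $|\eta_j|+g(x_j)/e_j(x_j)>\kappa$.

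If $t$ given cells are all loose, then for one of the $2^t$ choices of signs

$$
\sum_j\big(\pm\eta_j+g(x_j)/e_j(x_j)\big)>\kappa t,
$$

the sum running over those cells. Each such sum has $\nu$-mean at most $Ct$ by Step 2, and $\gamma_B$-variance at most $Ct$ by (5). By (4) we can fix the constant $\kappa$ so that any $t$ given cells are all loose with probability at most $e^{-t}$.

Arrange the cells in cyclic rows along the first axis. Cut each row immediately after every tight cell, and let $t_j$ be the length of the block containing $j$. If the row has no tight cell, set $t_j=1/m$. A block of length $t$ contains $t-1$ consecutive loose cells, so by (1)

$$
\mathsf E_\nu t_j^2\le\sum_{t\ge1}t^3e^{-(t-1)}+m^{-2}e^{-M}\le C. \tag{8}
$$

*Step 4: a tight cell acts as a mass term.* Let $Z(\alpha,\beta)$ be the standard normal measure of the interval $(\alpha,\beta)$. Under $\nu$, the density of $\Psi$ relative to its Gaussian law is proportional to

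$$
F(\Psi)=1_{K_0}(\Psi)\,e^{\sum_s\tau^s\int u^s}\prod_jZ(\alpha_j,\beta_j).
$$

Put $\theta_j(w)=\min\{1,\inf_{D_j}w_-^2\}$. We claim that, for $w$ orthogonal to all the $b_j$,

$$
F(\Psi+w)F(\Psi-w)\le F(\Psi)^2\exp\Big(-c\sum_j\chi_j(\Psi)\theta_j(w)\Big). \tag{9}
$$

We may assume that the left side is nonzero. By convexity, $\Psi\in K_0$ and $\alpha_j<\beta_j$. Fix $j$, and let $\alpha_j$ and $\beta_j$ be attained at $x'$ and $x''$. Keeping only the constraints at these two points shows that the interval belonging to $\Psi+tw$ is contained in

$$
(\alpha,\beta)=(\alpha_j+t\dot\alpha,\ \beta_j+t\dot\beta),\qquad
\dot\alpha=-\frac{w_+(x')}{e_j(x')},\quad\dot\beta=-\frac{w_-(x'')}{e_j(x'')}.
$$

Let $v(t)=-\log Z(\alpha,\beta)$, which is finite for $|t|\le1$. Let $p_\alpha,p_\beta$ be the values of the normal density at the endpoints, divided by $Z$. The mean of a normal variable conditioned to the interval is $\bar z=p_\alpha-p_\beta$. Differentiating twice,

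$$
v''=p_\alpha p_\beta(\dot\alpha-\dot\beta)^2+p_\alpha(\bar z-\alpha)\dot\alpha^2+p_\beta(\beta-\bar z)\dot\beta^2\ \ge0 .
$$

When the interval lies in $[-\kappa-1,\kappa+1]$, bounding the normal density by its extreme values there shows that the last two coefficients are at least $\frac12e^{-(\kappa+1)^2}$. For a tight cell this is the case when $|t|\le\min(1,1/q)$, where $q=\max(|\dot\alpha|,|\dot\beta|)$. Therefore

$$
v(1)+v(-1)-2v(0)=\int_{-1}^1(1-|t|)v''\,dt\ge c\,\chi_j\min(q^2,1)\ge c\,\chi_j\theta_j(w).
$$

Multiplying over the cells gives (9).

*Step 5: the variance.* Define

$$
\mathcal D(w)=\int_S(|\nabla w|^2+m^2w^2)+\sum_j\chi_j\bar w_j^2 .
$$

In a block of length $t$, connect each cell to the tight cell at its end and use (5). This bounds each $\bar w_j^2$ by $Ct$ times the contribution of the block to $\mathcal D$. In rows without tight cells use the term $m^2w^2$. In both cases we obtain $\sum_j\bar w_j^2/t_j^2\le C\mathcal D(w)$.

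Let $Y=\langle f,u^s\rangle$ and $f_j=\int_{\square_j}f$. By (5) and the Cauchy–Schwarz inequality,

$$
Y(w)^2\le C\,\Xi\,\mathcal D(w),\qquad \Xi(\Psi)=\|f\|_2^2+\sum_jf_j^2t_j^2 .
$$

We now show that, for all sufficiently small $\epsilon$ (depending on $m,L,f$) and all $w$,

$$
2\epsilon Y(w)-\|w\|_B^2-c\sum_j\chi_j\theta_j(w)\le C\epsilon^2\,\Xi . \tag{10}
$$

The left side can be positive only when $\|w\|_B=O(\epsilon)$. For such $w$ we have $|w_-|\le1$, so (5) gives $\bar w_j^2\le2\theta_j(w)+C\|\nabla w\|^2_{L^2(S_j)}$. The left side is then at most $2\epsilon Y(w)-c\mathcal D(w)$, which proves (10).

By (9) and (10), we may apply (3) with $F_\pm=Fe^{\pm\epsilon Y}$ and $F_0=Fe^{C\epsilon^2\Xi/2}$:

$$
\mathsf E_\nu e^{\epsilon Y}\,\mathsf E_\nu e^{-\epsilon Y}\le\big(\mathsf E_\nu e^{C\epsilon^2\Xi/2}\big)^2 .
$$

At fixed $m$ and $L$ the variable $\Xi$ is bounded. Comparing the terms of order $\epsilon^2$ gives $\operatorname{Var}_\nu Y\le C\,\mathsf E_\nu\Xi$. Part 2 follows from (8) and $\sum f_j^2\le C\|f\|_2^2$.

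*Step 6: the height is positive.* The mean $H=\mathsf E_\mu\Phi$ lies in the Cameron–Martin space, because $\mu$ has bounded density with respect to $\gamma_0$. It depends only on $y$. It is odd, because $\Phi(x,y)\mapsto-\Phi(x,-y)$ preserves $\mu$. So $h=H(R)$, and $h\le C$ by part 1.

Put $\bar g=\mathsf E_\mu g(x)>0$ and $n=M^{d-1}$. The test function $w=y\sum_j\lambda_jb_j$ has $w_+-w_-=2r\sum_j\lambda_je_j$ and $\|w\|_0^2\le C\sum\lambda_j^2$. Hence the $\gamma_0$-covariance matrix of the vector $(g(x_j))_j$ is at least $c$ times the identity, and its density is at most $C^n$. Markov's inequality under $\mu$, together with (7), gives

$$
\tfrac12e^{-CA}\le\gamma_0\Big(g(x_j)>0\ \forall j,\ \sum_jg(x_j)\le2n\bar g\Big)\le C^n\frac{(2n\bar g)^n}{n!}\le(C\bar g)^n .
$$

Thus $\bar g\ge c$.

If $w$ is an odd function of $y$ with $\partial_y(\rho*w)\ge0$ in the tube, then $K\subset K-tw$ for $t>0$. Consequently

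$$
(H,w)_0=\frac{d}{dt}\log\gamma_0(K-tw)\Big|_{t=0}\ge0 .
$$

In the tube $|\partial_y(\rho*H)|\le C\|H\|_0/\sqrt A$. This implies $\bar g\le C\|H\|_0/\sqrt A$. It also allows the choice $w=m^{-1}\sinh my-c\sqrt A\,H/\|H\|_0$. Integrating by parts in (2),

$$
2Ae^{mR}h=(H,m^{-1}\sinh my)_0\ge c\sqrt A\,\|H\|_0\ge cA\bar g .
$$

This proves part 3. ∎

## IV. Casimir Energy and Nodal Surfaces

Return to $N$ tubes, and let $\ell_i=a_{i+1}-a_i-2R$ be the gaps between their slabs. For a gap $\ell>0$ define

$$
\mathcal E_L(\ell)=\frac1{2A}\sum_k\log(1-e^{-2\omega_k\ell}),\qquad
J_\pm(k;\ell)=\frac{\omega_k}{e^{\omega_k\ell}\pm1}.
$$

As $L\to\infty$, $\mathcal E_L$ tends to the Casimir energy $\mathcal E$ per unit area of two Dirichlet plates.

The coefficients $\Phi_k(y)$ are independent stationary Markov processes with covariance $e^{-\omega_k|y-y'|}/2\omega_k$. The joint law of the slabs therefore has a density with respect to the product of their laws, with one factor for each gap. If $u$ and $v$ are the fields on the two faces bounding a gap, the bivariate normal density gives this factor as $e^{-A\mathcal E_L(\ell)+Q(u,v)}$, where

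$$
Q(u,v)=\tfrac12\langle u+v,J_+(u+v)\rangle-\tfrac12\langle u-v,J_-(u-v)\rangle .
$$

We obtain the exact identity

$$
\mathcal P_\sigma=e^{-A\sum_i\mathcal E_L(\ell_i)}\ \mathsf E\exp\sum_iQ_i , \tag{11}
$$

in which the slabs are independent and $\sigma_i$ times the field in slab $i$ has law $\mu$.

The faces bounding gap $i$ have means $\sigma_ih$ and $-\sigma_{i+1}h$. Let $\varepsilon_i=-\sigma_i\sigma_{i+1}$, so that $\varepsilon_i=+$ when the facing signs agree. Evaluated at the means, $Q_i$ equals

$$
\bar Q_i=2A\varepsilon_ih^2J_{\varepsilon_i}(0;\ell_i).
$$

*Lower bound.* By Jensen's inequality, independence and part 2 of the Proposition,

$$
\log\mathsf E\,e^{\sum Q_i}\ge\sum_i\mathsf EQ_i\ge\sum_i\Big(\bar Q_i-C\sum_kJ_-(k;\ell_i)\Big). \tag{12}
$$

*Upper bound.* Denote centered fields by a tilde. Expanding around the means and dropping the negative term,

$$
Q(u,v)\le\bar Q+\tau\!\int\tilde u+\tau'\!\int\tilde v+\langle\tilde u,J_+\tilde u\rangle+\langle\tilde v,J_+\tilde v\rangle,
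\qquad|\tau|=|\tau'|=2hJ_\varepsilon(0).
$$

The expectation now factorizes over the slabs. Each factor has the form $\mathsf E_\mu e^X$, with

$$
X=\sum_s\Big(\tau^s\!\int\tilde u^s+\tfrac12\langle\tilde u^s,B^s\tilde u^s\rangle\Big).
$$

Here $B^s=2J_+\le\omega$ on a face bounding a gap, and $B^s=\tau^s=0$ on the two outermost faces. Since $J_\pm(0;\ell)\le1/\ell$, both $\tau^s$ and $B^s(0)$ are uniformly small for large gaps.

The measure $\nu\propto e^X\mu$ is then covered by the Proposition, with sources $\tau^s-shB^s(0)$. Put $\delta^s=A^{-1}\mathsf E_\nu\int\tilde u^s$, so that $|\delta^s|\le C$. Nonzero modes have zero mean by translation invariance, and part 2 gives

$$
\mathsf E_\nu X\le\sum_s\Big(A\tau^s\delta^s+\tfrac12AB^s(0)(\delta^s)^2+C\sum_kB^s(k)\Big).
$$

Next let $Y=\sum_s\lambda^s\int\tilde u^s$ with $|\lambda^s|\le1$. Part 2, applied to $\nu_{0,t\lambda}$ for $0\le t\le1$, gives $\log\mathsf E_\mu e^Y\le CA|\lambda|^2$. Taking $\lambda$ to be a small constant multiple of $\delta$, we find for the relative entropy

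$$
\operatorname{Ent}(\nu|\mu)\ge\mathsf E_\nu Y-\log\mathsf E_\mu e^Y\ge cA|\delta|^2 .
$$

Finally $\log\mathsf E_\mu e^X=\mathsf E_\nu X-\operatorname{Ent}(\nu|\mu)$. Once $B^s(0)\le c$, maximizing over $\delta$ yields

$$
\log\mathsf E_\mu e^X\le C\sum_s\Big(A(\tau^s)^2+\sum_kB^s(k)\Big). \tag{13}
$$

Equations (11)–(13), with $J_+\le J_-$, give the main result.

**Theorem 1.** *Let $d\ge2$, assume (1), and use any of the definitions (a)–(c). There are constants $c,C,\ell_0>0$, depending only on $d,\rho,r$, and a height $h=h(m,L)\in[c,C]$ such that, whenever all $\ell_i\ge\ell_0$,*

$$
\left|\frac{\log\mathcal P_\sigma}{A}-\sum_{i=1}^{N-1}\left(-\mathcal E_L(\ell_i)+\frac{2\varepsilon_ih^2m}{e^{m\ell_i}+\varepsilon_i}\right)\right|
\le C\sum_{i=1}^{N-1}\left(\frac{m^2}{(e^{m\ell_i}+\varepsilon_i)^2}+\frac1A\sum_k\frac{\omega_k}{e^{\omega_k\ell_i}-1}\right). \tag{14}
$$

*The unoriented ratio $\mathcal P$ obeys the same estimate with all $\varepsilon_i=+$ and an additional error $N\log2/A$.*

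For the last statement, use $\mathcal P=2^{-N}\sum_\sigma\mathcal P_\sigma$. The alternating orientation gives the lower bound. For the upper bound, note that $-2h^2J_-(0)+CJ_-(0)^2\le0$ when $\ell_0$ is large. ∎

Put simply: *at large distances a nodal surface behaves as a Dirichlet plate whose two sides are held at the values $+h$ and $-h$.* The mean-field approximation holds both sides at zero.

## V. Applications

We did not prove that $h$ or $A^{-1}\log\mathcal P$ converges as $L\to\infty$. The statements below hold for every limit point.

*Massless waves.* Let $m\to0$ and $L\to\infty$ subject to (1). For $\varepsilon_i=+$ the height term disappears, and the right side of (14) becomes $O(\sum\ell_i^{-d})$. Evaluating the Casimir integral,

$$
\frac{\log\mathcal P}{A}=\sum_{i=1}^{N-1}\left[\frac{\Gamma(d/2)\,\zeta(d)}{(4\pi)^{d/2}\,(a_{i+1}-a_i)^{d-1}}+O\big((a_{i+1}-a_i)^{-d}\big)\right]. \tag{15}
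$$

For two surfaces at distance $a$, the leading term is $\pi/(24a)$ when $d=2$, the value proposed in [3]. When $d=4$ it is $\pi^2/(1440a^3)$. The coefficient is independent of the cutoff profile, the tube width and the choice among (a)–(c). The height drops out because the dominant orientation has equal values on facing sides, and a constant massless field costs no energy.

*Opposite facing signs.* In the same limit, two surfaces with $\varepsilon=-$ satisfy

$$
\frac{\log\mathcal P_\sigma}{A}=\frac{\Gamma(d/2)\,\zeta(d)}{(4\pi)^{d/2}a^{d-1}}-\frac{2h^2}{a}+O(a^{-2}).
$$

For $d\ge3$ such surfaces repel at large distances, with a longer range than the Casimir attraction. For $d=2$ the two terms have the same order, and our bounds on $h$ do not decide the sign.

*Massive waves.* Fix $m$, let $L\to\infty$, and take two surfaces with $\ell$ large. The momentum integral in (14) is $O(e^{-m\ell}\ell^{-(d-1)/2})$, while $\mathcal E(\ell)=O(e^{-2m\ell})$. Hence

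$$
\frac{\log\mathcal P}{A}=2h^2m\,e^{-m\ell}\big(1+O(\ell^{-(d-1)/2})\big), \tag{16}
$$

with an implied constant depending on $m$. Nodal surfaces are still positively correlated, as argued in [3]. But the decay is $e^{-ma}$, whereas the duality predicts $e^{-2ma}$. So the duality is false for smooth massive waves, by a factor that grows exponentially with the distance.

## VI. Extensions and further developments

*Arbitrary shapes.* With a lattice cutoff, translational symmetry can be dropped. Take a finite connected graph with positive conductances and a nonnegative mass term that is not identically zero. Let $\mathsf H$ be the corresponding operator $-\Delta+m^2$. Extend the Gaussian field of covariance $\mathsf H^{-1}$ along the edges by Brownian bridges, as in [8]. The extended field is continuous and has a nodal set.

For a set $V$ of vertices let $\mathcal Z(V)=\det(\mathsf H|_{V^c})^{-1/2}$. The Casimir interaction free energy of two disjoint Dirichlet bodies is

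$$
W(V_1,V_2)=-\log\frac{\mathcal Z(V_1\cup V_2)\,\mathcal Z(\emptyset)}{\mathcal Z(V_1)\,\mathcal Z(V_2)} .
$$

We use three published facts.

1. The field can be coupled to a Poisson gas of continuous loops, of intensity one half of the loop measure, so that it is nonzero exactly on the union of the loops [8].
2. The expected number of loops visiting both $V_1$ and $V_2$ is $-W(V_1,V_2)$. This is Le Jan's determinant formula [7] combined with inclusion–exclusion, and is the lattice form of the worldline representation [14].
3. Decreasing events of a Poisson process are positively correlated [15].

Let $V_i\subset V_i'$ with $V_1'\cap V_2'=\emptyset$. Let $\partial V_i'$ be the set of vertices of $V_i'$ having a neighbor outside it, and assume that it is disjoint from $V_i$. Let $\mathcal N_i$ be the event that every path from $V_i$ to $\partial V_i'$ meets the nodal set. This says that a nodal surface in the shell between them encloses $V_i$.

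**Theorem 2.** *For bodies of any shape and shells of any width,*

$$
-W(V_1,V_2)\ \le\ \log\frac{\mathsf P(\mathcal N_1\cap\mathcal N_2)}{\mathsf P(\mathcal N_1)\mathsf P(\mathcal N_2)}\ \le\ -W(V_1',V_2').
$$

*Proof.* The event $\mathcal N_i$ is decreasing in the loop gas. It depends only on the loops that meet the subgraph spanned by $V_i'$, edges included.

A loop visiting both $V_1$ and $V_2$ crosses both shells and so excludes both events. Let $\mathsf P'$ be the law of the gas with these loops removed, and write $W=W(V_1,V_2)$. Then

$$
\mathsf P(\mathcal N_1\cap\mathcal N_2)=e^{W}\mathsf P'(\mathcal N_1\cap\mathcal N_2)\ge e^{W}\mathsf P'(\mathcal N_1)\mathsf P'(\mathcal N_2)=e^{-W}\mathsf P(\mathcal N_1)\mathsf P(\mathcal N_2).
$$

For the upper bound, condition on the collection $\xi$ of loops visiting both $V_1'$ and $V_2'$. The two events become independent, with probabilities $f_i(\xi)$ decreasing in $\xi$. The collection is empty with probability $e^{W'}$, where $W'=W(V_1',V_2')$. Hence

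$$
\mathsf E f_1f_2\le f_1(\emptyset)\,\mathsf Ef_2\le e^{-W'}\,\mathsf Ef_1\,\mathsf Ef_2 .\qquad∎
$$

Both bounds are Casimir free energies, of bodies that differ only by the shells. A planar continuum relative is the loop-measure weight in the two-loop SLE measure [6]. No height term appears here, even for $m>0$. This is consistent with Theorem 1, because the field on the edges can vanish without changing sign, so these nodal surfaces carry no orientation.

*Curved tubes for smooth waves.* Theorem 1 covers only parallel tubes. For curved ones we expect the height term to be replaced by the classical energy of the field with boundary values $\pm h$. We have not proved this.

*Other spectra.* The factorization (11) uses the compact support of $\rho$ and the Markov property of $\Phi$. It does not apply to a sharp momentum cutoff or to monochromatic waves, and these cases remain open.

## VII. Conclusions

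We have determined the large-distance correlation of true nodal surfaces for smooth waves with the scalar field spectrum. A nodal surface pins the field at two opposite heights. For massless waves the heights drop out of the unoriented correlation, and the Casimir law (15) holds in every dimension. For massive waves they dominate, and (16) replaces the Casimir law. For the lattice field extended along its edges, the duality holds as a pair of inequalities for all shapes and masses.

## References

[1] M. V. Berry, J. Phys. A **10**, 2083 (1977).

[2] G. Foltin, S. Gnutzmann and U. Smilansky, *The morphology of nodal lines – random waves versus percolation*, arXiv:nlin/0407012.

[3] A. Scardicchio, *On the connection between random waves and quantum fields. Duality between nodal lines statistic and the Casimir energy*, preprint MIT-CTP-3626 (2005).

[4] O. Schramm and S. Sheffield, Acta Math. **202**, 21 (2009).

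[5] M. Carfagnini and Y. Wang, *Onsager–Machlup functional for SLE$_\kappa$ loop measures*, arXiv:2311.00209.

[6] Y. Luo and S. Maibach, *Two-loop Loewner potentials*, arXiv:2411.02232.

[7] Y. Le Jan, *Markov Paths, Loops and Fields*, Lecture Notes in Mathematics 2026 (Springer, 2011).

[8] T. Lupu, *From loop clusters and random interlacements to the free field*, Ann. Probab. **44**, 2117 (2016), Sec. 2.

[9] J. Bricmont, A. El Mellouki and J. Fröhlich, J. Stat. Phys. **42**, 743 (1986); Y. Velenik, arXiv:math/0509695, Sec. 4.

[10] S. G. Bobkov and M. Ledoux, Geom. Funct. Anal. **10**, 1028 (2000).

[11] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[12] A. Magazinov and R. Peled, arXiv:2006.05393.

[13] T. Royen, Far East J. Theor. Stat. **48**, 139 (2014).

[14] H. Gies, K. Langfeld and L. Moyaerts, JHEP **06** (2003) 018.

[15] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Ch. 20.
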